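\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathtt{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Double beta subordinators]{Double beta subordinators and monotone convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou, Pardo and Vidmar built the double hypergeometric L\'evy processes on a theorem that says when a quotient of four gamma functions is a complete Bernstein function, and that gives its L\'evy and potential densities. We prove this theorem in full from partial fractions of rational functions and monotone convergence, without the representation theory of Pick functions.
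\end{abstract}

\keywords{Subordinators; complete Bernstein functions; Pick functions; interlacing; partial fractions}
\subjclass[2020]{60G51, 33B15}
\maketitle

\section{Introduction}

\noindent A subordinator is a non-decreasing L\'evy process, which may be sent to the cemetery state $\infty$ at an independent exponential time. The Laplace exponents of subordinators are exactly the Bernstein functions, that is, the functions
\begin{equation}\label{LK}
\Phi(z)=\kappa+dz+\int_{(0,\infty)}(1-\e^{-zs})\,\Pi(\D s),\qquad z>0,
\end{equation}
with killing rate $\kappa\geq0$, drift $d\geq0$ and L\'evy measure $\Pi$ satisfying $\int(1\wedge s)\,\Pi(\D s)<\infty$. The potential measure of the subordinator is the unique measure on $[0,\infty)$ with Laplace transform $1/\Phi$. See \cite{SSV} for these facts.
\smallskip

\noindent By Vigon's theory of philanthropy \cite{Vigon}, any two Bernstein functions with non-increasing L\'evy densities are the Wiener--Hopf factors of some L\'evy process. Quotients of two gamma functions lead in this way to the hypergeometric processes \cite{KP}. Prompted by an example of Budd \cite{Budd}, Kyprianou, Pardo and Vidmar \cite{KPV} considered the factors
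\begin{equation}\label{B}
\B(z)=\frac{\Gamma(z+\alpha)\Gamma(z+\beta)}{\Gamma(z+\gamma)\Gamma(z+\delta)}.
\end{equation}
They called the resulting subordinators \emph{double beta} and the resulting L\'evy processes \emph{double hypergeometric}. These processes have since appeared in growth-fragmentation \cite{Watson} and optimal stopping \cite{SWX}. The construction rests on \cite[Theorem~2.1]{KPV}, which links the complete Bernstein property of $\B$ to the interlacing of its zeros and poles.
\smallskip

\noindent The proof in \cite{KPV} draws on several substantial results. Krein's theorem on meromorphic Pick functions \cite[Theorem~27.2.1]{Levin} turns interlacing into the Pick property, and Chebotarev's theorem \cite{CM} turns the Pick property into a series. The potential density needs, in addition, the Stieltjes representation of $1/\B$ and its inversion. Boundary parameters are reached through the closure of complete Bernstein functions under limits. A second route, pointed out in \cite{KPV}, is to quote the expansion of interlacing products due to Kuznetsov, Kyprianou and Pardo \cite[Lemma~1]{KKP}. That lemma is deduced from \cite[Theorem~1]{Kuz}, whose proof again uses the theorems of Krein and Chebotarev. Recent work on meromorphic subordinators still obtains such expansions from Chebotarev's theorem \cite[Proposition~3.1]{CMS}.
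\smallskip

\noindent Our aim is to show that none of these results is needed. If the partial products of an interlacing product are normalised to agree at $z=1$, then their residues are non-negative and \emph{can only grow as factors are added}. Monotone convergence therefore carries their partial fraction expansions to the limit. Applied to $\B(z)/z$ this gives the L\'evy density, and applied to $1/\B(z)$ it gives the potential density. The Pick property comes out as a consequence, and the boundary parameters are covered by the same argument.
\smallskip

\noindent Section~\ref{s:results} states the theorem of \cite{KPV} and the proposition from which we derive it. Section~\ref{s:proofs} contains the proofs, followed by some remarks on their origins and scope.

\section{Double beta subordinators}\label{s:results}

\noindent We first fix terminology. A function on $(0,\infty)$ is \emph{completely monotone} if it is the Laplace transform of a measure on $[0,\infty)$. A Bernstein function is \emph{complete} if its L\'evy measure has a completely monotone density. A \emph{Pick function} is an analytic function that maps the open upper half-plane into itself. A non-constant complete Bernstein function extends to a Pick function. Indeed, if its L\'evy density is the Laplace transform of $\mu$, then $\mu(\{0\})=0$ and \eqref{LK} becomes $\Phi(z)=\kappa+dz+\int(t^{-1}-(z+t)^{-1})\,\mu(\D t)$, so that
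\begin{equation}\label{pick}
\im\Phi(z)=\Big(d+\int\frac{\mu(\D t)}{|z+t|^{2}}\Big)\im z>0,\qquad \im z>0.
\end{equation}

\noindent Throughout, $\alpha,\beta,\gamma,\delta\geq0$ and $\theta=\alpha+\beta-\gamma-\delta$. We call the parameters \emph{generic} if they are strictly positive and no two of them differ by an integer. Let $a_1\leq a_2\leq\cdots$ list the numbers $\gamma+n$ and $\delta+n$, $n\in\mathbb N_0$, with multiplicity. Let $b_1\leq b_2\leq\cdots$ list the numbers $\alpha+n$ and $\beta+n$ in the same way. For generic parameters, the zeros of $\B$ are the points $-a_j$ and its poles are the points $-b_j$. The condition of \cite{KPV} that $\{-\alpha,-\beta\}+\mathbb Z_{\leq0}$ interlace with $\{-\gamma,-\delta\}+\mathbb Z_{\leq0}$ then reads
\begin{equation}\label{strict}
a_1<b_1<a_2<b_2<\cdots.
\end{equation}
Finally, with $(y)_n=y(y+1)\cdots(y+n-1)$ and ${}_2F_1(a,b;c;w)=\sum_{n\geq0}\frac{(a)_n(b)_n}{(c)_n\,n!}w^n$, we put, for generic parameters and $x>0$,
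\[
K^{\gamma,\delta}_{\alpha,\beta}(x)=\frac{\Gamma(\delta-\gamma)\,\e^{-\gamma x}}{\Gamma(\alpha-\gamma)\Gamma(\beta-\gamma)}\;{}_2F_1(1+\gamma-\alpha,1+\gamma-\beta;1+\gamma-\delta;\e^{-x}).
\]

\begin{theorem}[Kyprianou, Pardo and Vidmar]\label{main}
Let the parameters be generic, labelled so that $\alpha<\beta$ and $\gamma<\delta$. Then \eqref{strict} holds if and only if
\begin{enumerate}[\upshape(I)]
\item $\gamma+k<\alpha+k<\delta<\beta<\gamma+k+1$ for some $k\in\mathbb N_0$, or
\item $\alpha+k-1<\gamma+k<\beta<\delta<\alpha+k$ for some $k\in\mathbb N$.
\end{enumerate}
When it holds, so do the following.
\begin{enumerate}[\upshape a)]
\item $\gamma+\delta<\alpha+\beta<\gamma+\delta+1$.
\item $\B$ is the Laplace exponent of a killed, pure jump subordinator of infinite activity. Its L\'evy measure has the completely monotone density
\[
f=-K^{\alpha,\beta}_{\gamma,\delta}-K^{\beta,\alpha}_{\gamma,\delta}.
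\]
\item $\B$ is a non-constant complete Bernstein function and a real meromorphic Pick function.
\item The potential measure has the completely monotone density
\[
u=K^{\gamma,\delta}_{\alpha,\beta}+K^{\delta,\gamma}_{\alpha,\beta}.
\]
\end{enumerate}
When \eqref{strict} fails, $\B$ is not a Pick function, and hence is not a non-constant complete Bernstein function.
\smallskip

\noindent Now let $\alpha,\beta,\gamma,\delta\geq0$ be arbitrary. If {\upshape(I)} or {\upshape(II)} holds with every $<$ replaced by $\leq$, possibly after exchanging $\alpha$ with $\beta$ and/or $\gamma$ with $\delta$, then $\B$ is a complete Bernstein function.
\end{theorem}

\noindent The analytic content of the theorem lies in the next proposition. It does not assume genericity, so it also describes the subordinator for boundary parameters, where \cite{KPV} gives only the complete Bernstein property.

\begin{proposition}\label{prop}
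Suppose that
\begin{equation}\label{weak}
a_1\leq b_1\leq a_2\leq b_2\leq\cdots.
\end{equation}
Then $0\leq\theta\leq1$ and $\B$ is a complete Bernstein function, with killing rate $\B(0+)$, drift $\mathbf 1_{\{\theta=1\}}$ and L\'evy density
\begin{equation}\label{f}
f(s)=-\sum_{b>0}\Res(\B,-b)\,\e^{-bs},\qquad s>0.
\end{equation}
The potential measure has mass $\mathbf 1_{\{\theta=0\}}$ at the origin and, on $(0,\infty)$, the density
\begin{equation}\label{u}
u(x)=\sum_{a}\Res(1/\B,-a)\,\e^{-ax}.
\end{equation}
Here $a$ and $b$ run over the distinct values of the $a_j$ and of the $b_j$, respectively. Both $f$ and $u$ are sums of exponentials with non-negative coefficients.
\end{proposition}

\section{Proofs of the main results}\label{s:proofs}

\noindent Of the gamma function we use only its zero-free meromorphic continuation, the recurrence $\Gamma(z+1)=z\Gamma(z)$, the residues $\Res(\Gamma,-n)=(-1)^n/n!$ at its poles, and the relation
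\begin{equation}\label{asymp}
\Gamma(x+s)/\Gamma(x)\sim x^{s}\quad\text{as }x\to+\infty,\qquad s\in\mathbb R.
\end{equation}

\subsection{A partial fraction lemma}
For $0\leq p\leq q$, let
\[
h_{p,q}(z)=\frac{z+q}{z+p}\cdot\frac{1+p}{1+q}.
\]

\begin{lemma}\label{lemma}
Let $0\leq p_1\leq q_1\leq p_2\leq q_2\leq\cdots$ with $p_j\to\infty$, and let $C>0$. Suppose that $F$ is meromorphic on $\mathbb C$ and that $F(z)=C\prod_{j\geq1}h_{p_j,q_j}(z)$ for $z>0$. Then
\[
F(z)=c+\sum_{p}\frac{\Res(F,-p)}{z+p},
\]
where $p$ runs over the distinct values of the $p_j$, all the residues are non-negative, and $c=\lim_{x\to+\infty}F(x)\in[0,\infty)$.
\end{lemma}

\begin{proof}
Write $h_j=h_{p_j,q_j}$. Discard the factors with $p_j=q_j$, which equal $1$, so that the remaining $p_j$ are distinct. (If only finitely many remain, the passage to the limit below is not needed.) The partial products have the expansions
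\begin{equation}\label{finite}
C\prod_{j\leq N}h_j(z)=c_N+\sum_{j\leq N}\frac{r_{j,N}}{z+p_j},
\end{equation}
where
\[
c_N=C\prod_{j\leq N}\frac{1+p_j}{1+q_j},\qquad
r_{j,N}=C\,\frac{(q_j-p_j)(1+p_j)}{1+q_j}\prod_{i\leq N,\ i\neq j}h_i(-p_j).
\]
If $i<j$, then $h_i(-p_j)\geq0$, because $p_i<q_i\leq p_j$. If $i>j$, then $h_i(-p_j)\geq h_i(1)=1$, because $-p_i<-p_j<1$ and $h_i$ decreases on $(-p_i,\infty)$. Hence $r_{j,N}$ is non-negative and non-decreasing in $N$, with limit $r_j$, say. Also $c_N$ decreases to some $c\geq0$. Monotone convergence in \eqref{finite} gives
\begin{equation}\label{limit}
F(z)=c+\sum_j\frac{r_j}{z+p_j},\qquad z>0.
\end{equation}
At $z=1$ this shows that $\sum_j r_j/(1+p_j)\leq C$. Therefore $F(x)\to c$ as $x\to+\infty$, and the series converges locally uniformly in $\mathbb C$ away from the points $-p_j$. So \eqref{limit} is an identity between meromorphic functions, and its coefficients are the residues of $F$.
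\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
Fix $z>0$. For $y\geq0$, the recurrence and \eqref{asymp} give
\[
\frac{\Gamma(z+y)}{\Gamma(1+y)}\prod_{n=0}^{m-1}\frac{z+y+n}{1+y+n}
=\frac{\Gamma(z+y+m)}{\Gamma(1+y+m)}\sim m^{z-1},\qquad m\to\infty.
\]
Each of the four progressions $y+\mathbb N_0$, $y=\alpha,\beta,\gamma,\delta$, contributes its first $m=N/2+O(1)$ terms to $a_1,b_1,\dots,a_N,b_N$. In the quotient $\B(1)/\B(z)$ the four powers $m^{z-1}$ thus cancel in the limit. With $b_0=0$, we obtain
\[
\frac1{\B(z)}=\frac1{\B(1)}\prod_{j\geq1}h_{a_j,b_j}(z),\qquad
\frac{\B(z)}{z}=\B(1)\prod_{j\geq1}h_{b_{j-1},a_j}(z).
\]
The second formula follows from the first, since
\[
\prod_{j\leq N}h_{a_j,b_j}(z)\,h_{b_{j-1},a_j}(z)=h_{0,b_N}(z)\longrightarrow\frac1z.
\]
By \eqref{weak}, Lemma~\ref{lemma} applies to both products. It yields
\begin{equation}\label{two}
\frac1{\B(z)}=c+\sum_a\frac{\rho_a}{z+a},\qquad
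\frac{\B(z)}z=d+\frac{\kappa}{z}+\sum_{b>0}\frac{\sigma_b}{z+b},
\end{equation}
with non-negative coefficients, where $\rho_a=\Res(1/\B,-a)$, $b\sigma_b=-\Res(\B,-b)$ and $\kappa=\B(0+)$. By \eqref{asymp} we have $\B(x)\sim x^\theta$, so $c=\lim x^{-\theta}$ and $d=\lim x^{\theta-1}$ as $x\to+\infty$. Both are finite, whence $0\leq\theta\leq1$, $c=\mathbf 1_{\{\theta=0\}}$ and $d=\mathbf 1_{\{\theta=1\}}$.
\smallskip

\noindent Now $1/(z+a)=\int_0^\infty\e^{-zx}\e^{-ax}\,\D x$ and $z/(z+b)=\int_0^\infty(1-\e^{-zs})\,b\e^{-bs}\,\D s$. By Tonelli's theorem, \eqref{two} says that, for $z>0$,
\[
\frac1{\B(z)}=c+\int_0^\infty\e^{-zx}u(x)\,\D x,\qquad
\B(z)=\kappa+dz+\int_0^\infty(1-\e^{-zs})f(s)\,\D s,
\]
with $f$ and $u$ as in \eqref{f} and \eqref{u}. Both integrals are finite at $z=1$. Hence $\int_0^\infty(1\wedge s)f(s)\,\D s<\infty$, and the non-increasing functions $f$ and $u$ are finite on $(0,\infty)$. They are completely monotone because their coefficients are non-negative. \qed

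\subsection{Proof of Theorem~\ref{main}}
\emph{From the inequalities to interlacing.} The weak forms of (I) and (II) both give
\begin{equation}\label{block}
\gamma+k\leq v\leq\delta\leq w\leq\gamma+k+1,
\end{equation}
with $(v,w)=(\alpha+k,\beta)$ in the first case and $(v,w)=(\beta,\alpha+k)$ in the second. In particular $\gamma\leq\alpha\leq\gamma+1$. Write down the $k$ pairs $\gamma+n,\ \alpha+n$ for $0\leq n<k$, followed by the quadruples
\[
\gamma+k+n,\quad v+n,\quad \delta+n,\quad w+n,\qquad n=0,1,2,\dots.
\]
This list is non-decreasing, and it is $a_1,b_1,a_2,b_2,\dots$. So \eqref{weak} holds. Since $\B$ and the two sequences are unchanged by the permitted exchanges of parameters, Proposition~\ref{prop} proves the last assertion of the theorem. Under (I) or (II) itself all these inequalities are strict. This gives \eqref{strict}, and it gives a) because
\[
\theta=(v-\gamma-k)+(w-\delta)>0,\qquad 1-\theta=(\delta-v)+(\gamma+k+1-w)>0.
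\]

\noindent From now on the parameters are generic, with $\alpha<\beta$ and $\gamma<\delta$.
\smallskip

\noindent\emph{From interlacing to the inequalities.} Assume \eqref{strict}. Put $J_m=(\gamma+m,\gamma+m+1)$ and choose $k\in\mathbb N_0$ with $\delta\in J_k$. The sequence $(a_j)$ begins $\gamma,\dots,\gamma+k,\delta,\gamma+k+1$. So the $b_j$ below $\gamma+k+1$ consist of one point in each of $J_0,\dots,J_{k-1}$ and two points in $J_k$, one on each side of $\delta$. As $\alpha=b_1\in J_0$, the progression $\alpha+\mathbb N_0$ supplies exactly one point of each $J_m$, namely $\alpha+m$. The one remaining point lies in $J_k$ and must be $\beta$. Thus \eqref{block} holds with strict inequalities. If $\alpha+k<\beta$, this is (I). Otherwise $k\geq1$, since $\alpha<\beta$, and it is (II).
\smallskip

\noindent\emph{Assertions {\upshape b)}, {\upshape c)} and {\upshape d)}.} Assume \eqref{strict}, so that $0<\theta<1$, and apply Proposition~\ref{prop}. The killing rate $\B(0)$ is positive, there is no drift, and the potential measure has no atom at the origin. The activity is infinite, because $\int_0^\infty f(s)\,\D s=\lim_{x\to+\infty}\B(x)-\B(0)=\infty$. In particular the complete Bernstein function $\B$ is not constant, so it is Pick by \eqref{pick}. It is real meromorphic by \eqref{B}.

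To identify the densities, use $\Gamma(y-n)=(-1)^n\Gamma(y)/(1-y)_n$ for $y\notin\mathbb Z$:
\begin{align*}
\Res(1/\B,-\gamma-n)&=\frac{(-1)^n\,\Gamma(\delta-\gamma-n)}{n!\,\Gamma(\alpha-\gamma-n)\Gamma(\beta-\gamma-n)}\\
&=\frac{\Gamma(\delta-\gamma)}{\Gamma(\alpha-\gamma)\Gamma(\beta-\gamma)}\cdot
\frac{(1+\gamma-\alpha)_n(1+\gamma-\beta)_n}{(1+\gamma-\delta)_n\,n!}.
\end{align*}
Hence the terms of \eqref{u} with $a\in\gamma+\mathbb N_0$ add up to $K^{\gamma,\delta}_{\alpha,\beta}(x)$. By symmetry, the other terms add up to $K^{\delta,\gamma}_{\alpha,\beta}(x)$. Exchanging $(\alpha,\beta)$ with $(\gamma,\delta)$ turns $1/\B$ into $\B$, so the same computation evaluates \eqref{f}.
\smallskip

\noindent\emph{The converse.} Suppose that $\B$ is Pick. At any real $x$ that is not a pole,
\[
\B'(x)=\lim_{y\downarrow0}\frac{\im\B(x+\mathrm{i}y)}{y}\geq0.
\]
Being analytic and non-constant, $\B$ is therefore strictly increasing on each real interval free of poles. It runs from $-\infty$ to $+\infty$ on each $(-b_{j+1},-b_j)$, and from $-\infty$ to positive values on $(-b_1,\infty)$. Each of these intervals thus contains exactly one of the zeros $-a_i$, which is \eqref{strict}. So if \eqref{strict} fails, $\B$ is not Pick, and by \eqref{pick} it is not a non-constant complete Bernstein function. \qed
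\bigskip

\noindent We close with three remarks.
\smallskip

\noindent First, several ingredients are borrowed. Writing $\B$ as an infinite product and finding the densities from residues is the plan of \cite{KPV}. For strictly interlacing positive sequences, the conclusion of Lemma~\ref{lemma} is contained in \cite[Lemma~1]{KKP}, where the reciprocal is also treated by shifting one of the two sequences. The sign of the residues of an interlacing rational function, the approximation of infinite products by such functions, and the argument for the converse are classical; see \cite{HT} and \cite[Chapter~VII]{LevinZeros}. What is added here is the use of the monotonicity of $r_{j,N}$ in $N$, which replaces the theorems of Krein and Chebotarev and requires no estimate of the tail of the series. We know of no earlier source for this step, though in so old a subject it may have been noticed before.
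\smallskip

\noindent Second, the monotonicity depends on pairing each pole $-p_j$ with the zero $-q_j$ on its left. If the partial products of $\B$ itself are expanded, with $-b_j$ paired with $-a_j$, the residues shrink in absolute value as $N$ grows, and monotone convergence does not apply. This is the reason for working with $\B(z)/z$.
\smallskip

\noindent Third, the number of gamma factors enters the proof of Proposition~\ref{prop} only through the count $m=N/2+O(1)$. With $N/\ell$ in place of $N/2$, the proposition and its proof hold for $\prod_{i=1}^{\ell}\Gamma(z+\alpha_i)/\Gamma(z+\gamma_i)$, where $\alpha_i,\gamma_i\geq0$, $\theta=\sum_i(\alpha_i-\gamma_i)$, and $(a_j)$ and $(b_j)$ list the numbers $\gamma_i+n$ and $\alpha_i+n$. This is the extension anticipated in the introduction of \cite{KPV}.

\end{document}
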